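\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\id}{\operatorname{id}}

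\begin{document}

\title[Meets of RFD C*-covers]{A short proof that couniversal residually\\ finite-dimensional C*-covers need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one elementary argument for three theorems of Humeniuk, Ramsey and Thompson on residually finite-dimensional (RFD) $\rC^*$-covers. For the tensor algebra of a finite $\rC^*$-correspondence with a unit vector, the even and the odd truncations of the Fock representation yield two RFD $\rC^*$-covers whose meet is not RFD. The disc algebra is a special case. For the non-commutative disc algebra on at least two generators, a dimension count shows that this meet has no non-zero finite-dimensional $*$-representation, so there is no least RFD $\rC^*$-cover. We also correct the description of a meet on which the original proof of the last result relies.
\end{abstract}

\maketitle

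\section{Introduction}\label{s:intro}

Completely isometric copies of one operator algebra can generate very different $\rC^*$-algebras, called its $\rC^*$-covers. There is always a least one, the $\rC^*$-envelope \cite{Arv},\cite{Hamana}, but passing to it may destroy every finite-dimensional representation. For instance, the non-commutative disc algebra $\A_d$, $d\geq2$, is residually finite-dimensional (RFD) \cite[Theorem 4.6]{CR}, and its $\rC^*$-envelope is the Cuntz algebra. Thompson showed that an RFD operator algebra has a greatest RFD $\rC^*$-cover \cite{Thompson}, and Humeniuk and Ramsey asked whether it also has a least one \cite[Section 5.1]{HumRam}.

Humeniuk, Ramsey and Thompson \cite{HRT} answered this in the negative. Their paper has three principal theorems, each with its own proof. First, for tensor algebras of finite $\rC^*$-correspondences with a unit vector, the RFD $\rC^*$-covers are not closed under infinite meets \cite[Theorem 3.15]{HRT}. The proof uses isometric dilations, gauge-invariant uniqueness and an inductive limit. Second, for the disc algebra, they are not closed under the meet of a pair \cite[Theorem 4.6]{HRT}. This uses a Wold decomposition and a Coburn-type theorem for certain partial isometries, followed by a computation of boundary ideals. Third, $\A_d$ has no least RFD $\rC^*$-cover when $d\geq2$ \cite[Theorem 5.3(2)]{HRT}. This is approached through a second Wold-type decomposition and the ideal structure of the Cuntz--Toeplitz algebra.

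Here we prove all three theorems without those tools, and in each case two $\rC^*$-covers suffice. Section \ref{s:prelim} constructs the $\rC^*$-covers. Sections \ref{s:tensor}, \ref{s:disc} and \ref{s:least} contain the three results (Theorem \ref{t:tensor}, Corollary \ref{c:disc} and Theorem \ref{t:main}). The rest of Section \ref{s:least} consists of two supplements that these proofs do not use. One corrects the description of a meet in \cite[Theorem 5.3(1)]{HRT}, which is false as printed. The other recovers the two triangular examples of \cite{HRT}.

Several ingredients come from earlier work. The truncations, their tails, and the even--odd splitting for the disc algebra are taken from \cite{HRT}. So is the use of the vacuum projection: the relations \eqref{e:wander} below occur in the proof of \cite[Theorem 3.14]{HRT}. The strong limit in Proposition \ref{p:trunc} is a standard device in the theory of finite sections; see \cite{Bottcher}, and \cite{Roch} for finite sections of Cuntz algebras.

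The simplification is that no meet has to be computed. We write down a sequence of relations, the $k$-th of which fails in the $k$-th truncation and in no other. A $\rC^*$-cover below both the even and the odd truncations must satisfy all of them. Together they force a unit vector in the range of the vacuum projection to have an infinite orthonormal orbit, which gives the first two theorems. For $\A_d$, they force every non-zero $*$-representation to contain $d^k$ non-zero orthogonal vectors for each $k$, which gives the third.

\section{Preliminaries}\label{s:prelim}

We write $\bbN=\{0,1,2,\ldots\}$, and $K(\cH)$ for the compact operators on $\cH$. Representations of operator algebras are completely contractive homomorphisms.

\begin{definition}
Let $\iota$ be a completely isometric representation of an operator algebra $\A$, and let $\B=\rC^*(\iota(\A))$. We call $(\B,\iota)$ a {\bf C*-cover} of $\A$. It is {\bf RFD} if the finite-dimensional $*$-representations of $\B$ separate points. We write $(\B,\iota)\preceq(\B',\iota')$ if there is a {\bf morphism} from the second to the first, meaning a $*$-homomorphism $\pi:\B'\to\B$ with $\pi\iota'=\iota$.
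\end{definition}

Morphisms are surjective, and if $\A$ is unital then so are $\B$, $\iota$ and all morphisms. Up to isomorphism, the $\rC^*$-covers of $\A$ form a complete lattice \cite{Hamidi},\cite{Thompson}; see \cite[Section 2]{HRS} for a recent account. All we need to know about a {\bf meet} is that it is a greatest lower bound. We follow \cite{HRT} in taking meets in this ambient lattice, so ``the RFD $\rC^*$-covers do not form a lattice'' means that they do not form a sublattice. What is called a minimal RFD $\rC^*$-cover in \cite{HRT} is a couniversal one, lying below all the others, and we call it {\bf least}.

All our $\rC^*$-covers arise as follows. Let $\A\subset B(\cH)$, and let $(Q_n)_{n\in\bbN}$ be finite-rank projections that increase strongly to $I$ and whose ranges are invariant for $\A$ or for $\A^*$. The {\bf truncations} $\rho_n(a)=Q_na|_{Q_n\cH}$ are then representations of $\A$. For an infinite set $Y\subset\bbN$, put
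\[
\rho_Y=\bigoplus_{n\in Y}\rho_n,\qquad \R_Y=\rC^*(\rho_Y(\A)).
\]
We abbreviate $(\R_Y,\rho_Y)$ to $\R_Y$, and write $\R_m$ when $Y=\{n:n\geq m\}$. Coordinate projection shows that $\R_Y\preceq\R_Z$ if $Y\subset Z$.

\begin{proposition}\label{p:trunc}
For every infinite $Y\subset\bbN$, the algebra $\R_Y$ is an RFD C*-cover of $\A$, and $(\rC^*(\A),\id)\preceq\R_Y$.
\end{proposition}

\begin{proof}
For $a\in\A$, the bounded sequence $Q_naQ_n$ converges $*$-strongly to $a$. Hence, for $a_1,\ldots,a_r\in\A$ and any $*$-polynomial $f$ without constant term,
\[
\|f(a_1,\ldots,a_r)\|\leq\sup_{n\in Y}\|f(\rho_n(a_1),\ldots,\rho_n(a_r))\|=\|f(\rho_Y(a_1),\ldots,\rho_Y(a_r))\|.
\]
So $\rho_Y(a)\mapsto a$ extends to a $*$-homomorphism $\R_Y\to\rC^*(\A)$. In particular, the complete contraction $\rho_Y$ is completely isometric. The coordinate representations of $\R_Y$ are finite-dimensional and separate points.
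\end{proof}

\begin{remark}\label{r:inherit}
By a {\bf relation} for a unital representation $\sigma$, we mean a $*$-polynomial identity among operators $\sigma(a)$. Relations are preserved by direct sums and by unital $*$-homomorphisms. Thus a relation that holds for $\rho_n$ for all $n\in Y$ holds in every $\rC^*$-cover below $\R_Y$, and in every unital $*$-representation of such a $\rC^*$-cover.
\end{remark}

\section{Meets of RFD C*-covers for tensor algebras}\label{s:tensor}

Let $(X,\C)$ be a {\bf finite C*-correspondence}: $\C$ is a non-zero finite-dimensional $\rC^*$-algebra, and $X$ is a finite-dimensional right Hilbert $\C$-module on which $\C$ acts from the left by adjointable operators. As in \cite[Section 3.1]{HRT}, the left action is non-degenerate. We assume that there is a {\bf unit vector} $u\in X$, that is, $\langle u,u\rangle=I$.

Represent $\C$ faithfully and unitally on a finite-dimensional Hilbert space $\cH_0$, and put
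\[
\cH_{k+1}=X\otimes_\C\cH_k,\qquad \cH=\bigoplus_{k\geq0}\cH_k.
\]
The creation operators $T_x\xi=x\otimes\xi$, for $x\in X$, satisfy $T_x^*\cH_0=0$ and $T_x^*(y\otimes\xi)=\langle x,y\rangle\xi$. In particular, $T_u$ is an isometry. The {\bf tensor algebra} $\T_X^+\subset B(\cH)$ is the closed algebra generated by the $T_x$ and the left action of $\C$ \cite{MS}. Let $Q_n$ be the projection onto $\cH_0\oplus\cdots\oplus\cH_n$. Its range is finite-dimensional and invariant for $(\T_X^+)^*$, so Proposition \ref{p:trunc} applies.

The operators $\theta_{x,y}:z\mapsto x\langle y,z\rangle$ on $X$ span a finite-dimensional $\rC^*$-algebra. Write its unit as a finite sum $\sum_i\theta_{x_i,y_i}$. This unit is the identity map of $X$, because $x=\theta_{x,u}u$ for every $x\in X$. As $T_xT_y^*(z\otimes\xi)=(\theta_{x,y}z)\otimes\xi$, we obtain
\begin{equation}\label{e:vacuum}
I-\sum_iT_{x_i}T_{y_i}^*=Q_0.
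\end{equation}
For a unital representation $\sigma$ of $\T_X^+$, define
\[
v_\sigma=\sigma(T_u),\qquad p_\sigma=I-\sum_i\sigma(T_{x_i})\sigma(T_{y_i})^*.
\]
We omit the subscript when $\sigma$ is understood.

\begin{lemma}\label{l:key}
Let $(Y_\lambda)$ be a family of infinite subsets of $\bbN$ with empty intersection, and let $(\B,\iota)$ be a C*-cover of $\T_X^+$ below every $\R_{Y_\lambda}$. Then $v=v_\iota$ and $p=p_\iota$ satisfy
\begin{equation}\label{e:wander}
v^*p=0\qquad\text{and}\qquad v^{*k}v^kp=p\quad\text{for all }k\in\bbN.
\end{equation}
\end{lemma}

\begin{proof}
First take $\sigma=\rho_n$. Since $\rho_n(T_y)^*$ is the restriction of $T_y^*$, equation \eqref{e:vacuum} shows that $p$ is the projection onto $\cH_0$, and so $v^*p=0$. On $\cH_0$, the operator $v^k$ agrees with the isometry $T_u^k$ if $k\leq n$ and vanishes if $k>n$. Hence $v^{*k}v^kp$ equals $p$ for $k\leq n$ and $0$ for $k>n$. It follows that the relation
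\begin{equation}\label{e:step}
v^{*(k+1)}v^{k+1}p=v^{*k}v^kp
\end{equation}
holds for $\rho_n$ if and only if $n\neq k$.

Now take $\sigma=\iota$. Each $k$ is missing from some $Y_\lambda$, so Remark \ref{r:inherit} gives $v^*p=0$ and \eqref{e:step} for every $k$. Induction on $k$ completes the proof.
\end{proof}

The next theorem contains \cite[Theorem 3.15]{HRT}, and extends it from infinite meets to pairs.

\begin{theorem}\label{t:tensor}
Let $(X,\C)$ be a finite C*-correspondence with a unit vector. If $(Y_\lambda)$ is a family of infinite subsets of $\bbN$ with empty intersection, then $\bigwedge_\lambda\R_{Y_\lambda}$ is not RFD. In particular:
\begin{enumerate}
\item $\R_{2\bbN}$ and $\R_{2\bbN+1}$ are RFD C*-covers of $\T_X^+$ whose meet is not RFD;
\item $\R_0\succeq\R_1\succeq\cdots$ is a chain of distinct RFD C*-covers whose meet is not RFD.
\end{enumerate}
\end{theorem}

\begin{proof}
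Let $(\B,\iota)$ be the meet. By Proposition \ref{p:trunc}, $(\rC^*(\T_X^+),\id)$ is a lower bound for the family, so there is a morphism $\B\to\rC^*(\T_X^+)$. It sends $p_\iota$ to $Q_0$, and therefore $p_\iota\neq0$.

Let $\pi$ be a unital $*$-representation of $\B$ with $\pi(p_\iota)\neq0$. Take $\sigma=\pi\iota$, and choose a unit vector $\xi$ in the range of $p$. By \eqref{e:wander}, for all $j,k\in\bbN$,
\[
\langle v^{k+j}\xi,v^k\xi\rangle=\langle\xi,v^{*j}v^{*k}v^k\xi\rangle=\langle\xi,v^{*j}\xi\rangle=\delta_{j,0}.
\]
So $(v^k\xi)_{k\in\bbN}$ is orthonormal, and $\pi$ is infinite-dimensional. Thus every finite-dimensional $*$-representation annihilates $p_\iota$, and $\B$ is not RFD.

The $\rC^*$-covers in (2) are distinct because \eqref{e:step} fails in $\R_k$ and holds in $\R_m$ for $m>k$.
\end{proof}

\section{The disc algebra}\label{s:disc}

The disc algebra $\mathrm{A}(\bbD)$ now requires no separate analysis. The following is \cite[Theorem 4.6]{HRT}.

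\begin{corollary}\label{c:disc}
The disc algebra has a pair of RFD C*-covers, and also a chain of distinct RFD C*-covers, whose meets are not RFD.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:tensor} with $X=\C=\bbC$ and $u=1$. Then $T_u$ is the unilateral shift $S$, and $\T_X^+$ is the closed unital algebra generated by $S$, which is $\mathrm{A}(\bbD)$.
\end{proof}

In this case $p=I-vv^*$, and $\rho_n(S)$ is the nilpotent Jordan block of size $n+1$. Relation \eqref{e:step} simply excludes the block of size $k+1$.

\section{Operator algebras with no least RFD C*-cover}\label{s:least}

\subsection{The non-commutative disc algebra}

Take $X=\bbC^d$ and $\C=\cH_0=\bbC$. Then $\cH=\ell^2(\bbF_d^+)$ has an orthonormal basis $(e_w)$ indexed by the words in $1,\ldots,d$. The tensor algebra is the {\bf non-commutative disc algebra} $\A_d$, generated by $I$ and the isometries $L_ie_w=e_{iw}$. Let $x_i=y_i$ be the standard basis of $\bbC^d$, and let $u=x_1$. For a unital representation $\sigma$, write $V_i=\sigma(L_i)$, and $V_\alpha=V_{i_1}\cdots V_{i_k}$ for a word $\alpha=i_1\cdots i_k$ of length $|\alpha|=k$. Then
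\[
v=V_1,\qquad p=I-\sum_{i=1}^dV_iV_i^*.
\]
We can now answer the question of \cite{HumRam}, in a form that contains \cite[Theorem 5.3(2)]{HRT}.

\begin{theorem}\label{t:main}
Let $d\geq2$, and let $(Y_\lambda)$ be a family of infinite subsets of $\bbN$ with empty intersection. A C*-cover of $\A_d$ below every $\R_{Y_\lambda}$ has no non-zero finite-dimensional $*$-representation. In particular, no RFD C*-cover lies below both $\R_{2\bbN}$ and $\R_{2\bbN+1}$, and $\A_d$ has no least RFD C*-cover.
\end{theorem}

\begin{proof}
Fix $k\geq1$. If $\sigma=\rho_n$ and $|\alpha|=k$, then $V_\alpha$ sends $e_w$ to $e_{\alpha w}$ when $|w|\leq n-k$, and to $0$ otherwise. So every $\rho_n$ satisfies
\begin{equation}\label{e:orth}
V_\alpha^*V_\beta=\delta_{\alpha,\beta}\,v^{*k}v^k,\qquad|\alpha|=|\beta|=k.
\end{equation}
Let $(\B,\iota)$ lie below every $\R_{Y_\lambda}$, and let $\pi$ be a unital $*$-representation of $\B$ on $\K\neq0$. By Remark \ref{r:inherit} and Lemma \ref{l:key}, both \eqref{e:wander} and \eqref{e:orth} hold for $\sigma=\pi\iota$.

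Suppose that $v^k=0$. Then $p=0$ by \eqref{e:wander}, and $V_\alpha=0$ for $|\alpha|=k$ by \eqref{e:orth}. Iterating $I=\sum_iV_iV_i^*$ gives $I=\sum_{|\alpha|=k}V_\alpha V_\alpha^*=0$, a contradiction.

So there is $\xi\in\K$ with $v^k\xi\neq0$. By \eqref{e:orth}, the $d^k$ vectors $V_\alpha\xi$ with $|\alpha|=k$ are non-zero and pairwise orthogonal. Hence $\dim\K\geq d^k$ for every $k$.
\end{proof}

\subsection{The meet of the tails}

In \cite{HRT}, part (2) of Theorem 5.3 is deduced from part (1), which identifies $\bigwedge_m\R_m$ with $\T_d\oplus\T_d$ under the embedding $L_i\mapsto L_i\oplus L_i^*$. Here $\T_d=\rC^*(\A_d)$. This identification needs to be amended. For $d\geq2$ the proposed embedding is not completely contractive, since the row $[L_1\ \cdots\ L_d]$ has norm $1$ and the row $[L_1^*\ \cdots\ L_d^*]$ has norm $\sqrt d$. For $d=1$ the embedding is correct, but it generates a proper subalgebra of $\T_1\oplus\T_1$: modulo the compact operators, it only produces pairs of the form $(f(z),f(\bar z))$.

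The corrected statement uses two standard facts. First, $\T_d$ contains $K(\cH)$, and the quotient is the Cuntz algebra $\cO_d$ if $d\geq2$ \cite{Cuntz} and $\rC(\bbT)$ if $d=1$ \cite{Coburn}. We write $q_d$ for the quotient map and $s_i=q_d(L_i)$; for $d=1$, $q_1(S)$ is the coordinate function $z$. Second, taking the minimal tensor product with a nuclear $\rC^*$-algebra, such as $\T_1$ or $K(\cH)$, preserves short exact sequences \cite[Section 6.5]{Murphy}.

\begin{proposition}\label{p:tails}
For $d\geq1$, the meet $\bigwedge_m\R_m$ is the C*-cover of $\A_d$ determined by
\[
L_i\longmapsto L_i\oplus(s_i\otimes S^*),\qquad1\leq i\leq d.
\]
For $d=1$, this is the C*-cover determined by $S\mapsto S\oplus S^*$.
\end{proposition}

\begin{proof}
Let $(f_j)$ be the standard basis of $\ell^2(\bbN)$. Define a unitary $\bigoplus_nQ_n\cH\to\cH\otimes\ell^2(\bbN)$ by sending the vector $e_w$ of the $n$-th summand to $e_w\otimes f_{n-|w|}$. It carries $\rho_\bbN(L_i)$ to $L_i\otimes S^*$, so we may regard $\R_0$ as a subalgebra of $\T_d\otimes\T_1$.

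Consider $\Theta=(\id\otimes q_1)\oplus(q_d\otimes\id)$ on $\T_d\otimes\T_1$. The second summand has kernel $K(\cH)\otimes\T_1$, and on this ideal the first has kernel $K(\cH)\otimes K(\ell^2(\bbN))$. So $\ker\Theta$ is the ideal of compact operators. For $b=(b_n)\in\R_0$, it follows that $\|\Theta(b)\|$ is the essential norm of $b$, namely
\[
\|\Theta(b)\|=\inf_m\sup_{n\geq m}\|b_n\|.
\]
Hence a $*$-homomorphism of $\R_0$ factors through every $\R_m$ if and only if it factors through $\Theta(\R_0)$. That is, $\Theta(\R_0)$ is the meet.

Its generators are $(L_i\otimes\bar z)\oplus(s_i\otimes S^*)$. The unitary $e_w\otimes g\mapsto e_w\otimes z^{|w|}g$ on $\cH\otimes L^2(\bbT)$ carries $L_i\otimes\bar z$ to $L_i\otimes I$, so the first summand may be replaced by $L_i$. When $d=1$, the same unitary shows that $z\otimes S^*=(\bar z\otimes S)^*$ is a multiple of $S^*$.
\end{proof}

The case $d=1$ agrees with the meet found in \cite[Section 4]{HRT}, and with the classical description of finite sections of Toeplitz operators due to B\"ottcher and Silbermann (see \cite{Bottcher}). A related decomposition of tensor products of shifts appears in \cite[Example 3.10]{HRT}.

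\subsection{Two triangular algebras}

For completeness, we recover \cite[Theorems 5.1 and 5.2]{HRT}. Their original proofs are already short, and the argument below is theirs, arranged to treat both at once.

\begin{proposition}\label{p:triangular}
Let $\A$ be the algebra of upper triangular compact operators on $\ell^2(\bbN)$, or the standard embedding $2^\infty$ TUHF algebra. The meet of all RFD C*-covers of $\A$ is $K(\ell^2(\bbN))$ or $M_{2^\infty}$, respectively. Hence $\A$ has no least RFD C*-cover.
\end{proposition}

\begin{proof}
Let $\D_k\subset B(\ell^2(\bbN))$ consist of the operators $a\oplus0$ in the first case, and $a\oplus a\oplus\cdots$ in the second, where $a\in M_{2^k}$. Its upper triangular part $\mathcal U_k$ generates it as a $\rC^*$-algebra. By definition $\A=\overline{\bigcup_k\mathcal U_k}$, and $\D=\overline{\bigcup_k\D_k}$ is the $\rC^*$-algebra in the statement.

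Apply Proposition \ref{p:trunc} with $Q_n$ the projection onto the first $2^n$ coordinates. For $n\geq k$ this projection commutes with $\D_k$, so $\bigoplus_{n\geq k}\rho_n|_{\mathcal U_k}$ extends to a $*$-homomorphism $\D_k\to\R_k$. The meet $(\B,\iota)$ of all RFD $\rC^*$-covers lies below $\R_k$, so $\iota|_{\mathcal U_k}$ extends to a $*$-homomorphism $\D_k\to\B$. These extensions are unique, hence compatible, and they define a morphism $\D\to\B$. Since $\D$ is simple and infinite-dimensional, this morphism is an isomorphism and $\B$ is not RFD.
\end{proof}

\end{document}
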